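\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Families of exposing maps]{Families of exposing maps: a criterion and the role of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a family of strictly pseudoconvex domains, varying in the $\mc C^2$ topology over any manifold, to have a continuous family of exposing maps. The maps can then be chosen smooth in all variables. The condition holds for acyclic domains in $\C^n$, $n\ge3$, and fails for an explicit domain in $\C^2$. It can always be achieved by a strictly pseudoconvex deformation exactly when $n=1$ or $n=3$.
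\end{abstract}

\maketitle

\section{Introduction}

Let $G\Subset\C^n$ be a domain with $\mc C^2$ boundary. By an \emph{embedding} of $\ov G$ we mean a map into $\C^n$ which is holomorphic and injective near $\ov G$. An embedding $h$ is an \emph{exposing map} for $G$ at $\zeta\in\partial G$ if $h(G)$ is strongly convex at $h(\zeta)$ and the real tangent hyperplane there contains no other point of $h(\ov G)$. Diederich, Forn\ae ss and Wold proved the following.

\begin{theorem}[\cite{DiFW}]
A strictly pseudoconvex domain has an exposing map at each of its boundary points.
\end{theorem}

Deng, Guan and Zhang \cite[Section 6]{DGZ} asked how these maps depend on the data.

\begin{prob}\label{Problem}
Let $k\ge2$.
\begin{enumerate}[(I)]
\item Can the exposing maps of a strictly pseudoconvex domain with $\mc C^k$ boundary be chosen of class $\mc C^{k-2}$ in $\zeta$?
\item Let $\rho\in\mc C^k(\D\times\C^n)$ be plurisubharmonic, and let each $\rho(t,\cdot)$ be a strictly plurisubharmonic global defining function of a bounded domain $G_t$. Can the exposing maps be chosen of class $\mc C^{k-2}$ in $(t,\zeta)$?
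\end{enumerate}
\end{prob}

For a smoothly bounded domain, Deng, Forn\ae ss and Wold \cite[Theorem 1.3]{DFW} solved (I) given a continuous family of embedded arcs leading from the boundary points through the exterior to a large sphere. Lewandowski \cite[Theorem 1.3]{Lew} assumed a $\mc C^2$-continuous family of such arcs in (II), and obtained continuously varying exposing maps for $t$ in a closed subdisc of $\D$. He left three points open: the need for the arcs, the passage to the whole disc, and higher regularity. We address all three.

Let $T$ be a smooth manifold, possibly noncompact, possibly a point. A \emph{$\mc C^2$-family} consists of bounded strictly pseudoconvex domains $G_t=\{\rho_t<0\}$, $t\in T$, where $t\mapsto\rho_t\in\mc C^2(\C^n)$ is continuous for $\mc C^2$ convergence on compact sets and $d\rho_t\ne0$ on $\{\rho_t=0\}$. Put
$$
P:=\{p=(t,\zeta):\zeta\in\partial G_t\},\qquad G_p:=G_t,\qquad X:=\{(p,z):p\in P,\ z\in\ov G_p\}.
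$$
A family $(h_p)_{p\in P}$ is \emph{continuous} if $(p,z)\mapsto h_p(z)$ is continuous, and holomorphic in $z$, on a neighbourhood of $X$ in $P\times\C^n$. It is \emph{smooth} if it is the restriction of a $\mc C^\infty$ map, holomorphic in $z$, on a neighbourhood of $X$ in $T\times\C^n\times\C^n$. In Problem \ref{Problem} the space $P$ is a $\mc C^k$ manifold, so a smooth family is of class $\mc C^k$.

Write $\Sp^{2n}=\C^n\cup\{\infty\}$. A continuous family of embeddings $f_p$ of $\ov G_p$ \emph{has escape paths} if there is a continuous map $P\times[0,1]\ni(p,s)\mapsto\alpha_p(s)\in\Sp^{2n}$ with
$$
\alpha_p(0)=f_p(\zeta),\qquad \alpha_p(1)=\infty,\qquad \alpha_p(s)\notin f_p(\ov G_p)\quad\text{for }s>0.
$$
The paths need not be smooth or injective.

\begin{theorem}\label{main}
For a $\mc C^2$-family $(G_t)_{t\in T}$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item there is a continuous family $(h_p)_{p\in P}$ of exposing maps for $G_t$ at $\zeta$;
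\item there is a smooth family of such maps;
\item some continuous family of embeddings of the sets $\ov G_p$ has escape paths.
\end{enumerate}
\end{theorem}

We call a domain \emph{acyclic} if it has the integral homology of a point.

\begin{cor}\label{acyclic}
A $\mc C^2$-family has a smooth family of exposing maps in each of the following cases:
\begin{enumerate}[\rm(i)]
\item the sets $\Sp^{2n}\setminus\ov G_t$ are contractible;
\item the $G_t$ are acyclic, and either $n\ge3$ or the $\ov G_t$ are polynomially convex;
\item $n=1$.
\end{enumerate}
In particular, if $G_0$ is acyclic, then Problem \ref{Problem}{\rm(II)} has a positive answer on all of $\D$, for every $k$, with no loss of derivatives.
\end{cor}

The arcs assumed in \cite{Lew} can exist only in case (i); see Remark \ref{converse}. Thus the corollary contains the main theorem of that paper. Some hypothesis is needed already in $\C^2$.

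\begin{theorem}\label{two}
The strictly pseudoconvex domain
$$
G=\{(z,w)\in\C^2:|z|^2+|w|^2+|zw-1|^{-2}<6\}
$$
has no family $(h_\zeta)_{\zeta\in\partial G}$ of exposing maps which is continuous on $\partial G\times\ov G$.
\end{theorem}

So Problem \ref{Problem}(I) has a negative answer in the lowest possible dimension. The obstruction is topological and survives every deformation of $G$. In $\C^3$ there is no obstruction of this kind.

\begin{theorem}\label{three}
Let $G\Subset\C^3$ be a smoothly bounded strictly pseudoconvex domain. There are a smooth strictly plurisubharmonic defining function $\rho$ on $\ov G$ and a number $c<0$ such that $\rho$ has no critical values in $[c,0]$ and the domain $\{\rho<c\}$ has a smooth family of exposing maps.
\end{theorem}

Call two domains \emph{deformations} of each other if they belong to one $\mc C^2$-family over $\R$.

\begin{cor}\label{dimension}
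Every strictly pseudoconvex domain in $\C^n$ has a deformation with a continuous family of exposing maps if and only if $n=1$ or $n=3$.
\end{cor}

These are the dimensions in which $\Sp^{2n}$ is almost complex. We do not know whether the deformation can be omitted when $n=3$; see Section \ref{concluding}.

As in \cite{FW,DiFW,DFW,Lew}, we expose a point by pulling it along an arc. Here this is done by one explicit formula, \eqref{formula}, which replaces the Mergelyan approximation and the gluing of biholomorphic maps in those papers. It contains a single small constant, which may depend on $p$, so noncompact parameter spaces cause no difficulty. Theorem \ref{two} combines a degree computation with the signature theorem, which we use as Hughes and Melvin \cite{HM} did for embeddings of $\Sp^3$ in $\R^5$. For Theorem \ref{three} we deform the inversions of $\Sp^6$ into holomorphic maps. The induction over handles follows Eliashberg \cite{El} and Forstneri\v c and Slapar \cite{FS}; see also \cite{GS}.

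Section \ref{prelim} collects preliminary facts. Theorem \ref{main} and Corollary \ref{acyclic} are proved in Section \ref{mainProof}, Theorem \ref{two} in Section \ref{twoProof}, and Theorem \ref{three} and Corollary \ref{dimension} in Section \ref{threeProof}.

\section{Preliminaries}\label{prelim}

We write $\langle z,w\rangle=\sum z_j\ov w_j$, and $\nu=\nu_p$ is the outer unit normal to $\partial G_t$ at $\zeta$. Since the domains of a $\mc C^2$-family are connected, they are locally uniformly bounded. Hence, if $p_j\to p$ and $z_j\in\ov G_{p_j}$, a subsequence of $(z_j)$ converges to a point of $\ov G_p$.

For $t$ near $t_0$, the boundary $\partial G_t$ is a graph over $\partial G_{t_0}$ along a fixed transverse vector field. So the family is \emph{locally trivial}: there are homeomorphisms of $\C^n$, continuous in $t$ and supported in a fixed compact set, which carry $G_{t_0}$ onto $G_t$.

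\begin{rem}\label{small}
Suppose that, whenever $p_j\to p$ in $P$ and $\eps_j\to0^+$, a statement holds for $(p_j,\eps_j)$ with $j$ large. Then it holds for all small $\eps$, locally uniformly in $p$. By a partition of unity, it holds for all pairs $(p,\eps(p))$ with a suitable continuous function $\eps>0$.

Apply this to Bernstein polynomials of degree $1/\eps$, interpolated linearly between integer degrees. It follows that a continuous family of paths $a_p:[0,1]\to\R^N$ can be replaced by a continuous family of polynomials of locally bounded degree with the same end points, while $(p,a_p)$ is kept in a given open subset of $P\times\mc C([0,1],\R^N)$.
\end{rem}

An embedding $h$ exposes $\zeta$ if and only if $h(\ov G)$ lies in a closed ball with $h(\zeta)$ on its boundary. As $h$ is bi-Lipschitz on $\ov G$, this means that there are a real affine function $\lambda$ and $c>0$ with
\begin{equation}\label{affine}
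\lambda(h(\zeta))=0,\qquad \lambda(h(z))\ge c|z-\zeta|^2\quad\text{on }\ov G.
\end{equation}
Then $\{\lambda=0\}$ is the tangent hyperplane, so $\lambda\circ h$ is a positive multiple of
\begin{equation}\label{u}
-\re\langle h'(\zeta)^{-1}(h(z)-h(\zeta)),\nu\rangle .
\end{equation}

\begin{lemma}\label{stable}
Let $p_j=(t_j,\zeta_j)\to p=(t,\zeta)$ in $P$.
\begin{enumerate}[\rm(i)]
\item Let real functions $u_j$ converge to $u$ in $\mc C^2$ near $\ov G_p$, with $u_j(\zeta_j)=0$ and $du_j(\zeta_j)=-\re\langle\cdot,\nu_{p_j}\rangle$. If $u\ge c|z-\zeta|^2$ on $\ov G_p$, where $c>0$, then $u_j\ge\frac c2|z-\zeta_j|^2$ on $\ov G_{p_j}$ for large $j$.
\item Let holomorphic maps $h_j$ converge to $h$ uniformly near $\ov G_p$. If $h$ is an exposing map for $G_p$ at $\zeta$, then $h_j$ is one for $G_{p_j}$ at $\zeta_j$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, along a subsequence, $u_j(z_j)<\frac c2|z_j-\zeta_j|^2$ for some $z_j\in\ov G_{p_j}$. Then $z_j\to\zeta$, and we may write $z_j=\zeta_j+r_jv_j$ with $r_j\to0^+$ and unit vectors $v_j\to v$. Normalize $\rho_{t_j}$ and $\rho_t$ to have unit gradient at $\zeta_j$ and $\zeta$. Let $Q_\rho,Q_u$ be the quadratic Taylor terms of $\rho_t,u$ at $\zeta$, and put $x_j:=-\re\langle v_j,\nu_{p_j}\rangle/r_j$. Taylor's formula gives
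$$
0\ge \frac{\rho_{t_j}(z_j)}{r_j^{2}}=-x_j+Q_\rho(v)+o(1),\qquad
\frac c2>\frac{u_j(z_j)}{r_j^{2}}=x_j+Q_u(v)+o(1).
$$
So $(x_j)$ is bounded, $v$ is tangent to $\partial G_p$, and $Q_\rho(v)+Q_u(v)\le c/2$. But $u+\rho_t$ has a critical point at $\zeta$ and equals $u$ on $\partial G_p$. Approaching $\zeta$ within $\partial G_p$ in the direction $v$, we get $Q_\rho(v)+Q_u(v)\ge c$, a contradiction.

(ii) For large $j$ the maps $h_j$ are injective on a fixed neighbourhood of $\ov G_p$. Apply (i) to the functions \eqref{u}.
\end{proof}

\begin{lemma}\label{support}
There is a continuous family of holomorphic functions $(\varphi_p)_{p\in P}$ with
$$
\varphi_p(\zeta)=0,\qquad d\varphi_p(\zeta)=-\langle\cdot,\nu_p\rangle,\qquad \re\varphi_p(z)\ge c|z-\zeta|^2\quad\text{on }\ov G_p,
$$
where $c>0$ is locally uniform in $p$.
\end{lemma}

\begin{proof}
For one point $p_0=(t_0,\zeta_0)$ this is classical. A multiple $F$ of the Levi polynomial has these properties near $\zeta_0$. Solving a Cousin problem on a Stein neighbourhood of $\ov G_{p_0}$ gives a meromorphic function $m$, holomorphic near $\ov G_{p_0}\setminus\{\zeta_0\}$, with $m-1/F$ holomorphic near $\zeta_0$. After adding a constant, $\re(m-1/F)>0$ near $\zeta_0$ and $\re m>0$ on $\ov G_{p_0}\setminus\{\zeta_0\}$. Then $\varphi:=1/m$ works, because near $\zeta_0$ we have $\varphi=F+O(F^2)$ and $\re\varphi=|\varphi|^2\re m\ge|\varphi/F|^2\re F$.

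By Lemma \ref{stable}(i), the function
$$
\varphi(z)-\varphi(\zeta)-d\varphi(\zeta)(z-\zeta)-\langle z-\zeta,\nu_p\rangle
$$
works for $p=(t,\zeta)$ near $p_0$. The required properties are convex, so a partition of unity on $P$ finishes the proof.
\end{proof}

The next two results are used only in Section \ref{threeProof}. Let $E$ be a compact manifold with boundary, $\dim E\le n$. A \emph{formal totally real embedding} is a smooth embedding $e:E\to\C^n$ with a path $\Phi^s:TE\to\C^n$, $s\in[0,1]$, of fibrewise injective real linear maps, such that $\Phi^0=de$ and $\Phi^1$ has totally real images. It is \emph{genuine} on a set if $\Phi^s$ is independent of $s$ there. We need Gromov's h-principle in its parametric and relative form.

\begin{theorem}[{\cite[\S2.4.5]{Gr}, \cite[\S19.4]{EM}}]\label{Gromov}
Consider a family of formal totally real embeddings, parametrized by a compact manifold and genuine on a neighbourhood of $\partial E$. It can be deformed through such families into one which is genuine on $E$. The deformation can be kept fixed on a smaller neighbourhood of $\partial E$, and it can move the embeddings arbitrarily little in the uniform norm.
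\end{theorem}

Let $\rho$ be a smooth strictly plurisubharmonic defining function on $\ov G$. Let $c<c'<0$ be regular values such that $\{c<\rho<c'\}$ contains exactly one critical point, which is nondegenerate. Let $E\subset\{\rho\ge c\}$ be its stable disc for the gradient of $\rho$ with respect to the Levi metric of $\rho$. This disc is totally real and transverse to $\{\rho=c\}$. Put
\begin{equation}\label{S}
K:=\{\rho\le c\},\qquad S:=K\cup E .
\end{equation}

\begin{theorem}[{\cite{El}, \cite[Theorem 8.5]{CE}}]\label{surround}
For every neighbourhood $U$ of $S$ there are a smooth strictly plurisubharmonic defining function $\tilde\rho$ on $\ov G$ and a regular value $\tilde c$ with $S\subset\{\tilde\rho<\tilde c\}\Subset U$. The function $\tilde\rho$ has the same critical points as $\rho$, and on $\{\rho\ge c'\}$ it is a function of $\rho$ with positive derivative.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{mainProof}

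Clearly (b) implies (a). If (a) holds, the rays $h_p(\zeta)+\frac{s}{1-s}h_p'(\zeta)\nu_p$ are escape paths for $(h_p)$, so (c) holds.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
By Lemma \ref{stable}(ii), each $q\in P$ has a neighbourhood $V_q$, an open set $U_q\subset\C^n$ and a number $\eta_q>0$ with the following property. For $p\in V_q$ we have $\ov G_p\subset U_q$, and the convex set
$$
\mc B_q:=\{g\in\mc O(U_q,\C^n):\|g-h_q\|_{U_q}<\eta_q\}
$$
contains $h_p$ and consists of exposing maps for $p$.

Since $P$ is metrizable, it has an open cover $(W_i)$ such that, for each $p$, all the $W_i$ containing $p$ lie in one $V_q$. Choose $p_i\in W_i$ and a smooth partition of unity $(\chi_i)$ on a neighbourhood of $P$ in $T\times\C^n$ with $P\cap\operatorname{supp}\chi_i\subset W_i$. Then $\sum_i\chi_i(p)h_{p_i}(z)$ is smooth near $X$. For each $p\in P$ it belongs to some $\mc B_q$ with $p\in V_q$, so it is an exposing map.
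\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}]
Let $(f_p)$ have escape paths $(\alpha_p)$. After composing with affine maps we may assume $f_p(\zeta)=0$ and $f_p'(\zeta)=I$. Put $K_p:=f_p(\ov G_p)$. This set has outer normal $\nu_p$ at $0$, and $\{(p,w):w\notin K_p\}$ is open in $P\times\Sp^{2n}$. Small positive continuous functions of $p$ will be chosen by Remark \ref{small}.

\smallskip
\noindent\textit{Step 1. From paths to embedded arcs.}
Choose $r=r(p)>0$ so that in $\B(0,3r)$ the set $K_p$ is defined by $\rho_t\circ f_p^{-1}$ and this function is strictly increasing in the direction $\nu_p$. Choose $s_0=s_0(p)\in(0,1)$ with $|\alpha_p|<r$ on $[0,s_0]$. Then
$$
\beta_p(s):=\alpha_p(s)+r\max\{0,1-s/s_0\}\,\nu_p
$$
joins $r\nu_p$ to $\infty$ in $\Sp^{2n}\setminus K_p$. Regard $\Sp^{2n}$ as the unit sphere of $\R^{2n+1}$. By Remark \ref{small} and radial projection, we may assume that $\beta_p$ is smooth and $\beta_p'(s)$ is continuous in $(p,s)$.

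Choose a continuous $d(p)>0$ smaller than the distance in $\R^{2n+1}$ from $\beta_p([0,1])$ to $K_p$. Let $\chi$ be smooth with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and let $\pi_w$ be the orthogonal projection onto $T_w\Sp^{2n}$. The time-dependent vector field
$$
\chi\big(|w-\beta_p(s)|^2/d(p)^2\big)\,\pi_w(\beta_p'(s))
$$
has $\beta_p$ as an integral curve. Its time-one map $\Psi_p$ is a diffeomorphism of $\Sp^{2n}$ which is the identity near $K_p$ and sends $r\nu_p$ to $\infty$. It depends continuously on $p$ in the $\mc C^\infty$ topology.

Hence $\sigma_p(s):=\Psi_p(s\nu_p)$, $0\le s<r$, is an embedded arc in $\C^n$ which meets $K_p$ only at $\sigma_p(0)=0$, and $\sigma_p'(0)=\nu_p$. In the chart $w/|w|^2$ it is regular up to $s=r$. Therefore
\begin{equation}\label{asymp}
x\,\sigma_p(r-x)\to v_p,\qquad x^2\sigma_p'(r-x)\to v_p\qquad(x\to0^+)
\end{equation}
locally uniformly in $p$, with $v_p\ne0$.

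Let $L=L(p)<r$ be close to $r$, and let $e$ be the unit tangent of $\sigma_p$ at $L$. By \eqref{asymp}, $\re\langle\sigma_p,e\rangle$ is strictly increasing on a terminal interval independent of $L$, and its value at $L$ tends to $+\infty$ as $L\to r$. So we can choose $L(p)$ such that $\sigma_p(L)$ is the only maximum point of $\re\langle\cdot,e\rangle$ on $K_p\cup\sigma_p([0,L])$. Put
$$
\gamma_p(s):=\sigma_p\Big(\frac{Ls}{L+(1-L)s}\Big),\qquad s\in[0,1],
$$
so that $\gamma_p'(0)=\nu_p$.

\smallskip
\noindent\textit{Step 2. Polynomial frames.}
By homotopy lifting there are unitary matrices $U_p(s)$, continuous in $(p,s)$, with $U_p(0)=I$ and $U_p\nu_p=\gamma_p'/|\gamma_p'|$. The path $A_p:=|\gamma_p'|U_p$ in $GL_n(\C)$ starts at $I$ and has the following properties:
\begin{enumerate}[(1)]
\item $\gamma_p(s)=\int_0^sA_p(x)\nu_p\,dx$ is injective on $[0,1]$, and $\gamma_p(s)\notin K_p$ for $s>0$;
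\item $\lambda_p(w):=\re\langle A_p(1)^{-1}(\gamma_p(1)-w),\nu_p\rangle$ is positive on $K_p\cup\gamma_p([0,1))$.
\end{enumerate}
These conditions are open in $(p,A_p)$, for the uniform norm on paths starting at $I$. Indeed, embedded arcs form a $\mc C^1$-open set. Near $s=0$ the defining function of $K_p$ has positive derivative along $\gamma_p$. Near $s=1$ the derivative of $\lambda_p\circ\gamma_p$ is close to $-1$. The rest follows by compactness.

By Remark \ref{small} we may thus assume that $A_p(\tau)$ and $\gamma_p(\tau)$ are polynomials in $\tau\in\C$, continuous in $(p,\tau)$.

\smallskip
\noindent\textit{Step 3. The formula.}
Take $\varphi_p$ from Lemma \ref{support}. For $\eps>0$ put $\delta:=e^{-1/\eps}$ and define
\begin{equation}\label{formula}
\begin{gathered}
\tau_{p,\eps}(z):=-\eps\log(\varphi_p(z)+\delta),\qquad H_p(z,\tau):=\gamma_p(\tau)+A_p(\tau)f_p(z),\\
h_{p,\eps}(z):=H_p(z,\tau_{p,\eps}(z)).
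\end{gathered}
\end{equation}
The logarithm is the principal branch, used where $\re\varphi_p>-\delta$. For any continuous $\eps(p)>0$ this gives a continuous family. By Remark \ref{small}, it suffices to show that $h_j:=h_{p_j,\eps_j}$ is an exposing map for large $j$ whenever $p_j\to p$ and $\eps_j\to0$. We give the index $j$ to objects belonging to $(p_j,\eps_j)$, omit the index $p$, and pass to subsequences freely.

On $\ov G_j$ we have
$$
|\im\tau_j|\le\pi\eps_j/2,\qquad -C\eps_j\le\re\tau_j\le1=\tau_j(\zeta_j).
$$
Also $\tau_j(z_j)\to0$ if $z_j\to z\ne\zeta$. So for $z_j\in\ov G_j$, every limit point of $(z_j,\tau_j(z_j))$ lies in
$$
\Sigma:=(\ov G\times\{0\})\cup(\{\zeta\}\times[0,1]).
$$
Since $H(z,0)=f(z)$ and $H(\zeta,s)=\gamma(s)$, property (1) shows that $H$ is injective on $\Sigma$.

\smallskip
\noindent\textit{Step 4. The maps $h_j$ are embeddings.}
Suppose that $h_j(z_j)=h_j(w_j)$ for distinct $z_j,w_j\in\ov G_j$. Then $(z_j,\tau_j(z_j))$ and $(w_j,\tau_j(w_j))$ converge to the same point $(z,s)\in\Sigma$. Their difference, divided by its length $l_j$, converges to a unit vector $(v,\mu)$ in the kernel of $dH(z,s)$:
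\begin{equation}\label{kernel}
A(s)f'(z)v+\mu\big(A(s)\nu+A'(s)f(z)\big)=0 .
\end{equation}
As $A(s)f'(z)$ is invertible, $\mu\ne0$. Next,
$$
\tau_j(z_j)-\tau_j(w_j)=-m_j\big(\varphi_j(z_j)-\varphi_j(w_j)\big),
$$
where
$$
m_j:=\int_0^1\frac{\eps_j\,dx}{\delta_j+x\varphi_j(z_j)+(1-x)\varphi_j(w_j)},\qquad \re m_j>0 .
$$
Dividing by $l_j$ gives
\begin{equation}\label{mu}
-m_j\big(d\varphi(z)v+o(1)\big)\to\mu .
\end{equation}
If $z\ne\zeta$, then $m_j\to0$, which contradicts $\mu\ne0$. If $z=\zeta$, then \eqref{kernel} gives $v=-\mu\nu$, so $d\varphi(\zeta)v=\mu$. Now \eqref{mu} gives $m_j\to-1$, which contradicts $\re m_j>0$.

If $h_j'(z_j)v_j=0$ with $v_j\ne0$, apply the same argument to the vectors $(v_j,d\tau_j(z_j)v_j)$, with $w_j=z_j$ in the definition of $m_j$. Thus, for large $j$, the map $h_j$ is injective and nonsingular on $\ov G_j$, and so it is an embedding.

\smallskip
\noindent\textit{Step 5. The maps $h_j$ are exposing.}
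We have $\lambda_j(h_j(\zeta_j))=0$. If $h_j$ is not exposing, then by \eqref{affine} there is $z_j\in\ov G_j$ with
\begin{equation}\label{bad}
\lambda_j(h_j(z_j))<|z_j-\zeta_j|^2/j .
\end{equation}
By property (2), $(z_j,\tau_j(z_j))\to(\zeta,1)$. Put
$$
\omega_j:=1+\varphi_j(z_j)/\delta_j,\qquad \theta_j:=1-\tau_j(z_j)=\eps_j\log\omega_j\to0 .
$$
Expanding $H_j$ at $(\zeta_j,1)$ and using $d\varphi_j(\zeta_j)=-\langle\cdot,\nu_j\rangle$, we find
\begin{equation}\label{expand}
\lambda_j(h_j(z_j))=\re\theta_j+\re\varphi_j(z_j)+O(|\theta_j|^2+|z_j-\zeta_j|^2).
\end{equation}
Since $\re\omega_j\ge1$, we have $\log|\omega_j|\ge-\log\cos\arg\omega_j\ge\frac12(\arg\omega_j)^2$. Hence $(\im\theta_j)^2\le2\eps_j\re\theta_j$, and so $|\theta_j|^2=o(\re\theta_j)$. Moreover, once $\re\theta_j\le\frac12$,
$$
c|z_j-\zeta_j|^2\le\re\varphi_j(z_j)\le\delta_j\big(e^{\re\theta_j/\eps_j}-1\big)\le\eps_j^{-1}e^{-1/(2\eps_j)}\re\theta_j=o(\re\theta_j).
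$$
For large $j$, \eqref{expand} now gives $\lambda_j(h_j(z_j))\ge\frac12\re\theta_j\ge|z_j-\zeta_j|^2$, contrary to \eqref{bad}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{acyclic}]
Choose a continuous $\eta(p)>0$ such that the segment from $\zeta$ to $\zeta^+:=\zeta+\eta(p)\nu_p$ meets $\ov G_p$ only at $\zeta$.

(iii) The maps $1/(z-\zeta^+)$ carry these segments to escape paths.

(i) The sets $\Sp^{2n}\setminus\ov G_p$ form a locally trivial bundle with contractible fibres over the paracompact space $P$. So its sections $\zeta^+$ and $\infty$ are homotopic through sections. The segments followed by this homotopy are escape paths for the inclusions $\ov G_p\subset\C^n$.

(ii) Let $n\ge2$. By Alexander duality $\Sp^{2n}\setminus\ov G_t$ is acyclic, so by (i) it suffices to show that it is simply connected. A strictly pseudoconvex domain is built from handles of index at most $n$. Hence $\Sp^{2n}$ arises from $\Sp^{2n}\setminus G_t$ by attaching handles of index at least $n$, which do not change $\pi_1$ if $n\ge3$. In the other case we use that the complement of a polynomially convex compact set in $\C^n$, $n\ge2$, is simply connected \cite{Fo}.

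Finally, the sets $\ov G_t=\{\rho(t,\cdot)\le0\}$ in Problem \ref{Problem}(II) are polynomially convex, and they are all homeomorphic.
\end{proof}

\begin{rem}\label{converse}
Conversely, if the inclusions have escape paths, then (i) holds. Indeed, let $Y:=\Sp^{2n}\setminus G_t$. The inclusion $\partial G_t\to Y$ is null-homotopic, so it extends over $\ov G_t$, and $Y$ is a retract of $\Sp^{2n}$. The inclusion $Y\to\Sp^{2n}$ omits a point, so it is null-homotopic. Hence $Y$ and its interior are contractible. This applies to the arcs of \cite{DFW,Lew}, prolonged radially.
\end{rem}

\section{Proof of Theorem \ref{two}}\label{twoProof}

For a map $g$ from a closed oriented $(2n-1)$-manifold to $\C^n\setminus\{0\}$, let $\deg g$ be the degree of $g/|g|$. Let $e_1=(1,0,\dots,0)$. Homology and cohomology have integer coefficients.

\begin{lemma}\label{degree}
Let $G$ have exposing maps $h_\zeta$, continuous on $\partial G\times\ov G$. Let $m,k\ge1$ and $m+k=2n-1$. Let $\xi:\Sp^m\to\partial G$ and $y:\Sp^k\to G$ be continuous, with $\xi$ null-homotopic in $\ov G$, and let $\ell:=\deg(\xi(a)-y(b))$ be their linking number. Then the map
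$$
\Sp^m\times\Sp^k\ni(a,b)\mapsto h'_{\xi(a)}(y(b))\,e_1
$$
has degree $-2\ell$.
\end{lemma}

\begin{proof}
Let $W:=\Sp^m\times G\times G$ and $\Delta:=\{(a,z,w)\in W:z=w\}$. On $W\setminus\Delta$ consider the nonvanishing maps
$$
g(a,z,w):=h_{\xi(a)}(z)-h_{\xi(a)}(w),\qquad g_0(a,z,w):=z-w .
$$
Let $\omega$ be the standard generator of $H^{2n-1}(\C^n\setminus\{0\})$. The Thom isomorphism for $\Delta$ gives an exact sequence
$$
0\to H^{2n-1}(W)\to H^{2n-1}(W\setminus\Delta)\to\Z,
$$
whose last map is evaluation on a small sphere normal to $\Delta$. Holomorphic maps preserve orientation, so $g^*\omega$ and $g_0^*\omega$ have the same value on that sphere. Thus $g^*\omega-g_0^*\omega$ extends to a unique class $\kappa\in H^{2n-1}(W)$. Interchanging $z$ and $w$ multiplies $g$ and $g_0$ by $-1$, which preserves $\omega$. By uniqueness, $\kappa$ is invariant under this interchange.

Fix $z_0\in G$, and let $N$ be the value of $\kappa$ on the cycle $(a,b)\mapsto(a,z_0,y(b))$. The diagonal of $\Sp^k\times\Sp^k$ is homologous to the sum of the two factors. Hence $\kappa$ has the value $2N$ on $(a,y(b),y(b))$, and so also on $(a,y(b)+\eps e_1,y(b))$ for small $\eps>0$. On the latter cycle $g_0$ is constant and $g/\eps$ is uniformly close to $h'_{\xi(a)}(y(b))e_1$. So the degree in question is $2N$.

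Push $\xi$ slightly inwards to a map $\xi^-$ into $G\setminus y(\Sp^k)$. It is null-homotopic in $G$, so $N$ is also the value of $\kappa$ on $(a,\xi^-(a),y(b))$. Letting $\xi^-$ return to $\xi$, we get
$$
N=\deg\big(h_{\xi(a)}(\xi(a))-h_{\xi(a)}(y(b))\big)-\ell .
$$
Since $h_{\xi(a)}$ is exposing, for fixed $a$ these differences lie in an open half-space bounded by a hyperplane through $0$. A linear homotopy makes them independent of $b$. Thus their degree is zero and $N=-\ell$.
\end{proof}

\begin{lemma}\label{signature}
Let $G\subset\C^2$ be a domain and $(f_a)_{a\in\Sp^1}$ a continuous loop of injective holomorphic maps $G\to\C^2$. For every continuous $y:\Sp^2\to G$, the degree $d$ of $(a,b)\mapsto f_a'(y(b))e_1$ is divisible by $3$.
\end{lemma}

\begin{proof}
Represent the homology class of $y$ by a smoothly embedded closed connected oriented surface $\Sigma\subset G$. Then $d$ is the degree of $f_a'(z)e_1$ on $M:=\Sp^1\times\Sigma$. After convolution in $a$, we may assume that $F(a,z):=(a,f_a(z))$ maps a neighbourhood of $M$ diffeomorphically onto an open subset of $Y:=\Sp^1\times\C^2$. We use the standard trivialization $TY=Y\times\R^5$.

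For $B:M\to GL_r(\R)$, let $p(B)\in\Z$ be the first Pontryagin number of the bundle over the suspension of $M$ with clutching function $B$. It has the following properties.
\begin{itemize}
\item $p(B_1B_2)=p(B_1)+p(B_2)$, since $B_1B_2\oplus I$ is homotopic to $B_1\oplus B_2$.
\item $p(B)=0$ if $B$ has values in $SO(2)$, since the bundle is then pulled back from $\Sp^2$.
\item $p(B)=\pm2\deg(Be_1)$ if $B$ has values in $GL_2(\C)$. Indeed, $p_1=c_1^2-2c_2$, products vanish on a suspension, and $c_2$ is the Euler class.
\end{itemize}
The matrix $dF$ is block triangular with diagonal blocks $1$ and $f_a'(z)$. Hence $p(dF|_M)=\pm2d$.

Since $H_3(Y)=0$, the codimension two submanifolds $M$ and $F(M)$ bound compact oriented Seifert hypersurfaces $V,V'\subset Y$. Glue these along their boundaries by $F$ to get a closed oriented $4$-manifold $Z$. Over each of $V$ and $V'$, a normal field identifies $TZ\oplus\R$ with the trivial bundle $TY$. We choose the normals so that both identifications preserve orientation.

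The transition function $B:M\to GL_5^+(\R)$ agrees with $dF$ on $TM$. The bundle $TZ\oplus\R$ is the pullback of the bundle clutched by $B$ under a map of degree $\pm1$ from $Z$ to the suspension of $M$. Thus $\langle p_1(Z),[Z]\rangle=\pm p(B)$.

The manifold $M$ is parallelizable and its normal bundle is trivial. So $TY|_M$ has a frame whose first three vectors span $TM$. In this frame $R:=(dF)^{-1}B$ is block triangular, and its diagonal blocks are $I_3$ and a map into $GL_2^+(\R)$. The first two properties give $p(R)=0$. By Hirzebruch's signature theorem,
$$
3\operatorname{sign}(Z)=\langle p_1(Z),[Z]\rangle=\pm p(dF|_M)=\pm2d .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The function $\psi:=|z|^2+|w|^2+|zw-1|^{-2}$ is a strictly plurisubharmonic exhaustion of the connected set $\{zw\ne1\}$. Its critical points satisfy $\ov z=\mu w$ and $\ov w=\mu z$, where $\mu=(zw-1)^{-1}|zw-1|^{-2}$. They therefore lie on the Whitney sphere
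$$
L:=\{|z|=|w|,\ |zw-1|=1\},
$$
where $\psi\le5$. Hence $G=\{\psi<6\}$ is connected, smoothly bounded and strictly pseudoconvex. The set $L$ is the image of
$$
y(\vartheta,\phi):=\sqrt{1+e^{i\vartheta}}\,(e^{i\phi},e^{-i\phi}),\qquad |\vartheta|\le\pi,\quad\phi\in\R/2\pi\Z,
$$
with the principal square root. Both boundary circles go to the origin, so this defines $y:\Sp^2\to G$.

On the convex set $\{x\in\R^2:x_1>0,\ x_1x_2>1\}$ the function $-\log(x_1x_2-1)$ is convex, and hence so is $\psi$. The part $D$ of this set where $\psi\le6$ is thus a compact convex disc in $\ov G$, bounded by a loop $\xi$ in $\partial G$. The map $y$ meets $D$ only at $\vartheta=\phi=0$, where its tangent plane is $i\R^2$. So $\xi$ and $y$ have linking number $\pm1$.

Suppose that continuously varying exposing maps exist. By Lemma \ref{degree}, the loop $f_a:=h_{\xi(a)}$ has $d=\pm2$. This contradicts Lemma \ref{signature}.
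\end{proof}

For Corollary \ref{dimension} we also need the easier case $n\ge4$.

\begin{ex}\label{four}
The function
$$
\rho_0:=|z_1z_2-1|^2+|z_1-\ov z_2|^2+|z_3|^2+\dots+|z_n|^2
$$
is a strictly plurisubharmonic exhaustion of $\C^n$. It vanishes exactly on a circle, and its Hessian is nondegenerate in the normal directions. For small $c>0$, the domain $G=\{\rho_0<c\}$ is a tubular neighbourhood of this circle. Let $y$ parametrize the circle and let $\xi$ parametrize the boundary of a normal disc, so that $\ell=\pm1$.

By Lemma \ref{degree}, continuously varying exposing maps would give a map $\Sp^{2n-2}\times\Sp^1\to GL_n(\C)$ whose first column has degree $\pm2$. It clutches a bundle with $c_n=\pm2$ over the suspension, which is homotopy equivalent to $\Sp^{2n}\vee\Sp^{2n-1}\vee\Sp^2$. But $c_n$ of a bundle over $\Sp^{2n}$ is divisible by $(n-1)!$ \cite{Bo}. So no such maps exist for $n\ge4$. In these dimensions the constant family $G_t=G$ also answers Problem \ref{Problem}(II) in the negative.
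\end{ex}

\section{Three-dimensional case}\label{threeProof}

We need the approximation theorem of H\"ormander and Wermer \cite{HW} with control of all first derivatives. We include a proof by the weighted method of \cite{Be}.

\begin{lemma}\label{approx}
Let $S=K\cup E$ be as in \eqref{S}. Let $f$ be smooth near $S$ and holomorphic near $K$, with $\ov\partial f=0$ at the points of $E$. Then there are functions $g_N$, holomorphic near $S$, such that $g_N\to f$ and $dg_N\to df$ uniformly on $S$.
\end{lemma}

\begin{proof}
Choose $c<c_1<c_2$ below the critical value, with $f$ holomorphic near $\{\rho\le c_2\}$. Enlarge $E$ to a totally real submanifold $E'$ of maximal dimension. Extend $f|_{E'}$ to a function $\tilde f$ with $\ov\partial\tilde f$ vanishing to infinite order on $E'$. Then $\tilde f$ and $f$ have the same $1$-jet along $E$, and they agree to infinite order on $E'$ wherever $f$ is holomorphic. Patching them by a cutoff, we may assume that $\ov\partial f$ is supported in $\{\rho\ge c_2\}$ and vanishes to infinite order on $E$.

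Let $d$ be the distance to $E$; its square is strictly plurisubharmonic near $E\setminus\partial E$. Let $\beta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,c_1]$ and to $0$ on $[c_2,\infty)$. For small $\eta>0$ define
$$
\psi:=\max\{d^2-\eta\beta(\rho),-\eta/2\}\ \text{ on }\{d^2<\eta/2\},\qquad \psi:=-\eta/2\ \text{ on }\{\rho<c_1\}.
$$
The definitions agree on the overlap. So $\psi$ is plurisubharmonic near $S$, and $\psi=d^2$ on the support of $\ov\partial f$.

By Theorem \ref{surround}, $S$ has a pseudoconvex neighbourhood $U$ which is relatively compact in the domains of $\psi$ and $f$. H\"ormander's theorem gives $u_N$ with $\ov\partial u_N=\ov\partial f$ and
$$
\int_U|u_N|^2e^{-N\psi}\le C\int_U|\ov\partial f|^2e^{-Nd^2}=O(N^{-j})\qquad\text{for every }j.
$$
On balls of radius $N^{-1/2}$ centred on $S$ we have $N\psi\le1$, and every derivative of $\ov\partial f$ is $O(N^{-j})$ for every $j$. Interior estimates on these balls show that $u_N$ and $du_N$ tend to $0$ uniformly on $S$. Take $g_N:=f-u_N$.
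\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
A \emph{formal solution} will consist of diffeomorphisms $f_q$ of $\Sp^6$ and maps $F_q^s:G\to GL_6(\R)$, for $q\in\partial G$ and $s\in[0,1]$, smooth in all variables, such that
$$
f_q(q)=\infty,\qquad F^0_q=df_q,\qquad F_q^1(G)\subset GL_3(\C).
$$
It is \emph{genuine} on an open set $U\subset G$ if all $F_q^s$ are independent of $s$ there. The maps $f_q$ are then holomorphic on $U$.

Suppose that the restriction of a formal solution to a neighbourhood of a compact subset of $G$ is deformed, with the $f_q$ remaining smooth embeddings into $\C^3$ and the conditions on $F^0_q,F^1_q$ preserved. After shrinking the neighbourhood, this extends to a deformation of formal solutions. For $f_q$ one uses the isotopy extension theorem with parameters, which composes $f_q$ with compactly supported diffeomorphisms of $\C^3$. Then one applies homotopy extension first to $F^1_q$ and next to $F_q^s$. We shall use this without further comment.

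\smallskip
\noindent\textit{Step 1. A formal solution exists.}
Put $f_q(z):=\ov{(z-q)}/|z-q|^2$. Then $df_q(z)=|z-q|^{-2}R(v)$, where $v=(z-q)/|z-q|$ and $R(v)$ is the reflection in the real hyperplane $v^\perp$ followed by complex conjugation. Both factors reverse orientation, so $R$ maps $\Sp^5$ to $SO(6)$. Now
$$
\pi_5(SO(6)/U(3))=\pi_5(\C\mathbb P^3)=0,
$$
so there is a smooth homotopy $R^s$ from $R$ to a map into $U(3)$. Take $F_q^s(z):=|z-q|^{-2}R^s(v)$.

\smallskip
\noindent\textit{Step 2. Passing a critical point.}
Let $S=K\cup E$ be as in \eqref{S}. We show that a formal solution which is genuine near $K$ can be deformed into one which is genuine near $S$. The index $q$ is mostly omitted.

The pairs $(f|_E,F^s|_{TE})$ are formal totally real embeddings, genuine near $\partial E$. Deform them by Theorem \ref{Gromov}. The isotopy is fixed near $\partial E$ and uniformly small, so it extends to an ambient isotopy fixed near $f(K)$. Restriction to $T_xE$ defines fibrations from $GL_3(\C)$ to the totally real monomorphisms and from $GL_6(\R)$ to all real monomorphisms. Hence the deformation of $F^s|_{TE}$ lifts to one of $F^s$ along $E$, which extends to $G$ and is fixed near $K$. We may thus assume that $F^s|_{TE}=df|_{TE}$ for all $s$.

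Write points near $E$ as $x+v$, with $x\in E$ and $v\perp T_xE$. For $u\in[0,1]$ put
$$
f^u(x+v):=f(x+v)+\big(F^u(x)-F^0(x)\big)v,
$$
and put $f^u:=f$ near $K$. On $S$ we have $f^u=f$ and $df^u=F^u$. So $f^u$ is an isotopy of smooth embeddings of a neighbourhood of $S$. Accompany it by the paths
$$
s\mapsto F^{u+s(1-u)}+(1-s)(df^u-F^u).
$$
After this deformation, $F^s=df\in GL_3(\C)$ at all points of $S$.

Apply Lemma \ref{approx} for finitely many $q$ and use a partition of unity on $\partial G$. This gives a smooth family $g_q$, holomorphic on a fixed neighbourhood of $S$, whose $1$-jets on $S$ are as close as we wish to those of $f_q$. As $E$ is transverse to $\partial K$, nearby points of $S$ are joined in $S$ by paths of length comparable to their distance. Hence $g-f$ has a small Lipschitz constant on $S$. The maps $f+u(g-f)$, $u\in[0,1]$, are therefore injective and nonsingular on $S$, and so on a common neighbourhood of $S$. Accompany them by the paths $s\mapsto F^s+u(1-s)(dg-df)$.

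Now $f$ is holomorphic near $S$, and $F^s\in GL_3(\C)$ on $S$ for all $s$. Using a tubular neighbourhood of $GL_3(\C)$ in $GL_6(\R)$, we arrange the latter on a neighbourhood $U$ of $S$ without changing $F^0$ or $F^1$. Finally, replace $F^s(z)$ by $F^{s\chi(z)}(z)$, where $0\le\chi\le1$, $\chi=0$ near $S$, and $\chi=1$ outside $U$. The result is genuine near $S$.

\smallskip
\noindent\textit{Step 3. Conclusion.}
Start with a strictly plurisubharmonic Morse defining function on $\ov G$ with distinct critical values, and with $K=\varnothing$. By Step 2 and Theorem \ref{surround}, we can change the formal solution and the function so that the solution is genuine near a regular sublevel set containing one more critical point. After finitely many steps it is genuine near a regular sublevel set $\{\rho\le c\}$ which contains all the critical points.

Put $G':=\{\rho<c\}$. The gradient line of $\rho$ starting at $\zeta\in\partial G'$ runs outside $\ov{G'}$ to a point $q(\zeta)\in\partial G$. The maps $f_{q(\zeta)}$ form a continuous family of embeddings of $\ov{G'}$, and they carry these gradient lines to escape paths. Theorem \ref{main} completes the proof.
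\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
For $n=1$ use Corollary \ref{acyclic}. For $n=3$, first smooth the boundary by a $\mc C^2$-small deformation and then use Theorem \ref{three}. For other $n$, take the domain of Theorem \ref{two} or Example \ref{four}. By local triviality, each of its deformations is its image under a homeomorphism of $\C^n$. This carries $\xi$ and $y$ to spheres with the same properties and linking number $\pm1$, so the same contradiction arises.
\end{proof}

\section{Concluding remarks}\label{concluding}

If the exposing maps are required to be automorphisms, the answer is the same in all dimensions $n\ge2$. A smoothly bounded strictly pseudoconvex domain $G$ with polynomially convex closure has a continuous family of exposing automorphisms of $\C^n$ if and only if it is acyclic. Indeed, such automorphisms pull the outer rays back to escape paths for the inclusion, so $G$ is acyclic by Remark \ref{converse} and Alexander duality. Conversely, for acyclic $G$ the arcs $\zeta+\sigma_p$ of Section \ref{mainProof} cross a large sphere exactly once and transversally, by \eqref{asymp}. Given such arcs, \cite[Theorem 1.3]{DFW} provides the automorphisms.

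For general exposing maps, acyclicity is not necessary. Applying Theorem \ref{three} to the tube of Example \ref{four} with $n=3$ gives a domain which has a smooth family of exposing maps but no family of arcs as in \cite{DFW,Lew}.

Two cases of Problem \ref{Problem} are not decided here. For $n=3$ we treat a non-acyclic domain only after shrinking it. By Theorem \ref{three}, a counterexample would have to rest on a property that is not preserved by deformations. For $n=2$, the closure of the domain in Theorem \ref{two} is not polynomially convex, since its second homology is nonzero. It thus settles (I), while (II) remains open for non-acyclic domains in $\C^2$.

\end{document}
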